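\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{quest}[theorem]{Question}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\ord}{ord}
\numberwithin{equation}{section}

\begin{document}

\title[A gap theorem for domains]{A gap theorem for domains birational to noncommutative surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be an algebraically closed field of characteristic zero, and let $D$ be any division algebra in Artin's conjectural classification of noncommutative surfaces. We show that every finitely generated subalgebra of $D$ has growth at most quadratic or at least cubic. For Sklyanin and quantum planes the same holds in every characteristic. It follows that a finitely generated domain of GK dimension less than $3$ has quadratic growth as soon as its quotient ring shares a noncommutative division subalgebra with a non-PI member of Artin's list. We end with examples and open questions.
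\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the growth of domains just above the quadratic range. Throughout, $k$ is an algebraically closed field. A \emph{frame} of a $k$-algebra $A$ is a finite dimensional generating subspace $V$ with $1\in V$. The growth of $A$ is \emph{at most quadratic} if $\dim V^n=O(n^2)$, and \emph{quadratic} if in addition $\dim V^n\ge cn^2$ for some $c>0$. It is \emph{at least cubic} if $\dim V^n\ge cn^3$ for some $c>0$ and all $n$. We write $Q(A)$ for the quotient division algebra of an Ore domain $A$, and refer to \cite{KL} for GK dimension.

It is conjectured that no finitely generated domain has GK dimension strictly between $2$ and $3$; see \cite[\S6]{BR}. For connected graded domains this was conjectured by Artin and Stafford \cite{AS} and proved by Smoktunowicz \cite{Sm}. Bell \cite{Be1} asked for such a gap for simple domains, after proving that a finitely generated simple domain of quadratic growth is noetherian of Krull dimension $1$.

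The problem is not settled by knowing the quotient ring. The first Weyl skew field contains a free algebra \cite{ML}, and a subalgebra of $Q(B)$ need neither contain $B$ nor lie in it. The closest earlier result that we know is due to Rogalski, Sierra and Stafford \cite{RSS}. They showed that a proper birational overring of the affine Sklyanin plane has GK dimension at least $3$. Here we treat arbitrary subalgebras of the following division algebras, which we call \emph{standard}:
\begin{enumerate}
\item[(a)] the degree zero part of the graded quotient ring of a three-dimensional Sklyanin algebra, for an elliptic curve and a translation of infinite order;
\item[(b)] the quotient ring of the quantum plane $vu=quv$, with $q$ not a root of unity;
\item[(c)] in characteristic zero, the quotient ring of the ring of differential operators on a smooth affine curve;
\item[(d)] in characteristic zero, $k(E)(t;\sigma)$, for an elliptic curve $E$ and a translation $\sigma$ of infinite order.
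\end{enumerate}
In characteristic zero these are exactly the division algebras on Artin's list of noncommutative surfaces \cite{Ar} that are infinite dimensional over their centres. The remaining entries present no difficulty, since a finitely generated PI domain grows like an integer power of $n$ \cite[Chapter 10]{KL}.

\begin{theorem}\label{thm:main}
Let $A$ be a finitely generated subalgebra of a standard division algebra. Then the growth of $A$ is at most quadratic or at least cubic. In particular, the GK dimension of $A$ is not strictly between $2$ and $3$, and if it equals $2$ then $A$ has quadratic growth.
\end{theorem}

The argument also works inside matrix rings. This gives a criterion for domains whose quotient ring is not known in advance.

\begin{cor}\label{cor:main}
Let $k$ have characteristic zero and let $A$ be a finitely generated domain of GK dimension less than $3$. Suppose that some noncommutative division subalgebra of $Q(A)$ embeds in a standard division algebra. Then $A$ has quadratic growth. If $A$ is also simple, then it is noetherian of Krull dimension $1$.
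\end{cor}

For instance, it is enough that $Q(A)$ contain two elements with commutator $1$. We do not prove the conjecture for all domains. What we show is that a counterexample would have a quotient ring not commensurable with any standard one.

To prove the theorem we write the division algebra as $Q(B)$ with $B$ simple, and measure the order of the poles of an element $d$ by the Loewy length of $(dB+B)/B$. The poles of all the spaces $V^n$ are recorded by one deformation of a finite length module over a ring of noncommutative power series. Levitzki's theorem and Fitting's lemma then show that the pole order of $V^n$ is bounded or grows linearly. These two cases give the two kinds of growth.

Section 2 contains the proofs. Section 3 contains examples and questions.

\section{Proofs}

Let $B$ be a finitely generated simple domain of quadratic growth and let $D=Q(B)$. By \cite{Be1}, $B$ is noetherian and its finitely generated torsion modules have finite length. A \emph{degree function} on $D$ is the negative of a real valuation that is trivial on $k$. We call $B$ \emph{admissible} if the following conditions hold, the last two for left modules as well as right modules.
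\begin{enumerate}
\item[(A1)] There are finitely many degree functions $d_i$ on $D$ such that
$$\dim\{b\in B: d_i(b)\le n \text{ for all } i\}=O(n^2).$$
\item[(A2)] For every algebraically closed field $K\supseteq k$, the ring $B_K=B\otimes K$ is a domain, and every finitely generated torsion right $B_K$-module $X$ is a union of $K$-subspaces $X_0\subseteq X_1\subseteq\cdots$ with $\dim_K X_n=O(n)$ and with the following property. For each nonzero $b\in B$ there is $c$ such that, for all $n$,
$$X_nb\subseteq X_{n+c}\qquad\text{and}\qquad \{y\in X: yb\in X_n\}\subseteq X_{n+c}.$$
\item[(A3)] Given finitely many simple torsion right $B$-modules, some element of $B$ has no eigenvector in any of them.
\end{enumerate}
We verify these conditions for the algebras we need in Lemmas \ref{lem:skl}--\ref{lem:diff}.

Until the end of the proof of Proposition \ref{prop:main}, $B$ is admissible and $A$ is a subalgebra of $M_e(D)$ with frame $V$. We identify $D$ with the scalar matrices. If $L=B/J$ is simple and $0\ne b\in J$, then $\End_B(L)$ embeds in the kernel of $b$ on $L$. This kernel is finite dimensional by (A2), so $\End_B(L)=k$.

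For $d\in D$ define the \emph{pole order} $p(d)$ to be the Loewy length of $(dB+B)/B$. Since $(dd'B+dB)/dB\cong(d'B+B)/B$ when $d\ne0$, we have
\begin{equation}\label{eq:sub}
p(dd')\le p(d)+p(d'),\qquad p(d+d')\le\max\{p(d),p(d')\}.
\end{equation}
Let $U_n\subseteq D$ be the span of the entries of the matrices in $V^n$, and let $p_n$ be the maximum of $p$ on $U_n$. Then $p_0=0$ and $p_n\le p_{n+1}\le p_n+p_1$.

We start with a standard way of computing Loewy length.

\begin{lemma}\label{lem:loewy}
Let $I$ be the injective hull of a finite direct sum of simple modules, and let $\mathfrak r$ be the ideal of $\End_B(I)$ consisting of the maps that kill $\soc I$. Let $M$ be a module of finite length whose composition factors all embed in $I$. Then $M$ has Loewy length at most $j$ if and only if $\mathfrak r^j\Hom_B(M,I)=0$.
\end{lemma}

\begin{proof}
By induction it suffices to show that $\mathfrak r\Hom_B(M,I)=\Hom_B(M/\soc M,I)$. The left side is clearly contained in the right. The injective hull of $M$ is a finite direct sum $\bigoplus I_\alpha$ of summands of $I$, and it has the same socle as $M$. A map $\varphi\colon M\to I$ that kills $\soc M$ therefore extends to a map $\bigoplus I_\alpha\to I$ that kills the socle. Each component $I_\alpha\to I$ extends by zero to an element of $\mathfrak r$. Hence $\varphi\in\mathfrak r\Hom_B(M,I)$.
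\end{proof}

The next lemma is the source of the gap.

\begin{lemma}\label{lem:poles}
Either the sequence $p_n$ is bounded, or there is $c>0$ with $p_n\ge cn$ for all large $n$.
\end{lemma}

\begin{proof}
Let $v_1,\ldots,v_m$ span $V$ and choose $0\ne a\in B$ with all $av_i\in M_e(B)$. Put
$$\mathcal O=k\langle\!\langle t_1,\ldots,t_m\rangle\!\rangle,\qquad \mathcal O_n=\mathcal O/\mathfrak m^{n+1},$$
where $\mathfrak m$ is the ideal generated by the noncommuting variables $t_i$. The element $\Phi=a(1-\sum t_iv_i)$ acts by left multiplication on the space of columns $F_n=\mathcal O_n\otimes B^e$. Its cokernel
$$M_n=F_n/\Phi F_n$$
is a right module over $\mathcal O_n\otimes B$.

We first compare the Loewy length $\ell_n$ of the $B$-module $M_n$ with $p_n$. We have $\Phi^{-1}=\sum_w t_wv_wa^{-1}$, where $w$ runs over words in $1,\ldots,m$. Multiplication by $\Phi^{-1}$ embeds $M_n$ in $\mathcal O_n\otimes(D/B)^e$. All coordinates of the image lie in $(U_na^{-1}B+B)/B$. On the other hand, every entry of every $v_w$ with $|w|\le n$ occurs as a coordinate of a column of $\Phi^{-1}a$. Thus
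\begin{equation}\label{eq:compare}
p_n\le\ell_n\le p_n+p(a^{-1}).
\end{equation}

Let $r$ be the length of $M_0=(B/aB)^e$. We may assume $r>0$. Since $\Phi$ acts on each $F_n\mathfrak m^i/F_n\mathfrak m^{i+1}$ as the injective map $a$, the module $M_n$ is filtered by $\dim\mathcal O_n$ copies of $M_0$. Let $I$ be the injective hull of the sum of the distinct composition factors of $M_0$, and let $H(M)$ be the $k$-dual of $\Hom_B(M,I)$. The functor $H$ is exact and takes each of these factors to a one-dimensional space. Hence $H(M_n)$ is a right $\mathcal O_n$-module of dimension $r\dim\mathcal O_n$, and
$$H(M_n)/H(M_n)\mathfrak m^{i+1}=H(M_i)\qquad(i\le n).$$
By Nakayama's lemma and a dimension count, the $H(M_n)$ are free of rank $r$ and have compatible bases.

The ring $\End_B(I)$ acts on the functor $H$, so we obtain an anti-homomorphism $\End_B(I)\to M_r(\mathcal O)$. Let $\mathcal J$ be the image of $\mathfrak r$. By Lemma \ref{lem:loewy},
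\begin{equation}\label{eq:J}
\ell_n\le j\quad\Longleftrightarrow\quad \mathcal J^j\subseteq M_r(\mathfrak m^{n+1}).
\end{equation}

Order the free group on the $t_i$ first by total degree and then by any bi-invariant order. Its Malcev--Neumann series form a division ring $\mathbb F\supseteq\mathcal O$, and the $\mathfrak m$-adic order extends to a valuation $\ord$ on $\mathbb F$; see \cite[Chapter 2]{Co}. For a matrix, let $\ord$ denote the least valuation of an entry.

Suppose that every element of $\mathcal J$ is nilpotent. Levitzki's theorem says that a semigroup of nilpotent matrices over a division ring can be put in strictly triangular form \cite[Part II, Theorem 35]{Ka}. So $\mathcal J^r=0$, and $p_n\le r$ for all $n$.

Suppose instead that $g\in\mathcal J$ is not nilpotent. By Fitting's lemma, $\mathbb F^r$ is the direct sum of a subspace on which $g$ is nilpotent and a nonzero subspace on which $g$ is invertible. Let $h$ be zero on the first subspace and inverse to $g$ on the second. Then $g^jh^j=gh\ne0$ for all $j\ge1$, so
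$$\ord(g^j)\le\ord(gh)-j\ord(h)\le Cj$$
for some $C>0$. By \eqref{eq:J}, $\ell_n>j$ whenever $n\ge Cj$. Now apply \eqref{eq:compare}.
\end{proof}

Let $R$ be the algebra generated by $B$ and $U_1$. If $R=B$, then (A1) shows at once that $\dim U_n=O(n^2)$. So assume that $R\ne B$. The isomorphism used for \eqref{eq:sub} shows that every simple subquotient of the right module $R/B$ is a composition factor of $U_1B/B$. Let $\mathcal S$ be the finite set of these factors, and let $\mathcal S'$ be the analogous set of left modules.

By (A3), choose $x\in B$ with no eigenvector in any member of $\mathcal S$, and $z\in B$ with no eigenvector in any member of $\mathcal S'$. Both are transcendental over $k$. We regard every $B$-bimodule as a module over the polynomial ring $k[s,t]$, with $s$ acting as $z$ on the left and $t$ acting as $x$ on the right. By \eqref{eq:sub}, each
$$R^{(j)}=\{d\in R: p(d)\le j\}$$
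is a $B$-bimodule, and $R^{(0)}=B$.

\begin{lemma}\label{lem:tf}
For $j\ge1$, the module $G=R^{(j)}/R^{(j-1)}$ is torsion-free over $k[s,t]$. Hence so is $R/B$.
\end{lemma}

\begin{proof}
As a right module $G$ is semisimple. Since $\End_B(L)=k$ for $L\in\mathcal S$, evaluation gives an isomorphism of bimodules
$$\bigoplus_{L\in\mathcal S}\Hom_B(L,G)\otimes_kL\ \cong\ G.$$
Each $L$ is torsion-free over $k[t]$. Each left module $\Hom_B(L,G)$ embeds in $G$, so it is a union of finite length modules with factors in $\mathcal S'$. It is therefore torsion-free over $k[s]$. The tensor product of two such modules is a directed union of free $k[s,t]$-modules.
\end{proof}

We say that $A$ is \emph{large} if it is an Ore domain, its nonzero elements are invertible in $M_e(D)$, and $M_e(D)$ is finite dimensional over $Q(A)$ on each side.

\begin{lemma}\label{lem:cubic}
If $A$ is large and $p_n$ is unbounded, then $A$ has at least cubic growth.
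\end{lemma}

\begin{proof}
Put $f(n)=\dim_kV^n$. Let $\alpha(n)$ be the left $k(z)$-dimension of $Y_n=k(z)V^n$. Let $\rho(n)$ be the dimension of the span of $V^n$ in the $k(s,t)$-vector space
$$Z=k(s,t)\otimes_{k[s,t]}M_e(R/B).$$
By Lemma \ref{lem:tf}, matrices whose maximal pole orders are positive and distinct have independent images in $Z$. At least $p_n/p_1$ distinct positive numbers occur among $p_1,\ldots,p_n$. So Lemma \ref{lem:poles} gives $\rho(n)\ge cn$ for some $c>0$ and all large $n$.

The elements $z$ and $x$ need not lie in $A$. Since $A$ is large, however, there are nontrivial relations
$$\sum_i z^ic_i=0,\qquad\sum_j c'_jx^j=0$$
with all $c_i$ and $c'_j$ in some $V^m$.

The surjection $k(s)\otimes V^n\to Y_n$ kills $(\sum s^ic_i)(k(s)\otimes V^{n-m})$. As $k(s)\otimes A$ is a domain,
\begin{equation}\label{eq:first}
\alpha(n)\le f(n)-f(n-m).
\end{equation}
Next, $k(z)M_e(R)=k(s)\otimes_{k[s]}M_e(R)$ maps to $Z$, and we get a complex
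$$Y_{n-m}\otimes_{k(s)}k(s,t)\longrightarrow Y_n\otimes_{k(s)}k(s,t)\longrightarrow Z,$$
whose first map is $y\mapsto\sum_j yc'_j\otimes t^j$. This map is injective, because the last nonzero $c'_j$ is invertible in $M_e(D)$. The second map has rank $\rho(n)$. Hence
\begin{equation}\label{eq:second}
\rho(n)\le\alpha(n)-\alpha(n-m).
\end{equation}
Summing \eqref{eq:second} along progressions with difference $m$ gives $\alpha(n)\ge c'n^2$ for some $c'>0$. Summing \eqref{eq:first} then gives $f(n)\ge c''n^3$ for some $c''>0$.
\end{proof}

Two further estimates deal with bounded pole order.

\begin{lemma}\label{lem:linear}
If $p_n$ is bounded, then $k(z)U_n$ has left $k(z)$-dimension $O(n)$.
\end{lemma}

\begin{proof}
Let $K$ be an algebraic closure of $k(s)$, and consider the right $B_K$-modules $X^{(i)}=K\otimes_{k[s]}R^{(i)}$. They lie in $K\otimes_{k(z)}D$, so nonzero elements of $B$ act injectively on them.

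We claim that each $X^{(i)}$ is finitely generated and torsion. The module $X^{(0)}$ is generated by $1\otimes1$, which is killed by $z-s$. Assume the claim for $X=X^{(i)}$. Choose $0\ne b\in B$ such that every member of $\mathcal S$ is a quotient of $B/bB$. Then $X^{(i+1)}/X$ is generated by the kernel of $b$, and $y\mapsto yb$ embeds this kernel in $X/Xb$. With $X_n$ and $c$ as in (A2), the image of $X_n$ in $X/Xb$ has dimension at most $\dim X_n-\dim X_{n-c}$. Since $\dim X_n=O(n)$, this difference is bounded along an infinite set of $n$. So $X/Xb$ is finite dimensional, and the claim follows.

Now choose $j$ with $p_n\le j$ for all $n$, and apply (A2) to $X=X^{(j)}$. All entries of elements of $A$ lie in $X$. Write a basis of $V$ as $v_i=b_ia^{-1}$, with $0\neq a\in B$ and $b_i\in M_e(B)$. Suppose that $U_n\subseteq X_N$ and $y\in V^n$. The entries of $yv_i$ lie in $X$, and $(yv_i)a=yb_i$. The two inclusions in (A2) give $U_{n+1}\subseteq X_{N+C}$, with $C$ independent of $n$ and $N$. The lemma follows by induction.
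\end{proof}

\begin{lemma}\label{lem:ab}
Let $W$ be a finite dimensional $k$-subspace of a $k(s,t)$-vector space. If $k(s)W$ has dimension $\alpha$ over $k(s)$ and $k(t)W$ has dimension $\beta$ over $k(t)$, then $\dim_kW\le\alpha\beta$.
\end{lemma}

\begin{proof}
We may assume that $W\subseteq k[s,t]^r$. Consider the $k(s)$-linear functionals on $k(s)[t]^r$ that select a coordinate and substitute an element of $k$ for $t$. They have no common kernel, so some $\alpha$ of them are jointly injective on $k(s)W$.

It remains to see that each of these functionals maps $W$ onto a space of $k$-dimension at most $\beta$. Any $\beta+1$ elements of $W$ satisfy a linear relation over $k[t]$ whose coefficients have no common zero. This relation stays nontrivial after the substitution.
\end{proof}

\begin{prop}\label{prop:main}
Let $B$ be admissible and let $A$ be a large finitely generated subalgebra of $M_e(Q(B))$. Then the growth of $A$ is at most quadratic or at least cubic.
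\end{prop}

\begin{proof}
Suppose that the growth is not at least cubic. By Lemmas \ref{lem:cubic} and \ref{lem:linear}, $k(z)U_n$ has left dimension $O(n)$ over $k(z)$. The hypotheses are left-right symmetric, so $U_nk(x)$ has right dimension $O(n)$ over $k(x)$. By Lemmas \ref{lem:tf} and \ref{lem:ab}, the image of $U_n$ in $R/B$ has dimension $O(n^2)$. Each degree function in (A1) is at most $Cn$ on $U_n$, for some $C$. Hence $\dim(U_n\cap B)=O(n^2)$ as well. Therefore $\dim V^n\le e^2\dim U_n=O(n^2)$.
\end{proof}

We now check admissibility for three families of algebras. Each family is closed under extension of scalars and under taking opposite rings, so it is enough to treat modules on one side over $k$. For a filtration as in (A2), we let $\deg y$ be the least $n$ with $y\in X_n$.

\begin{lemma}\label{lem:eigen}
Suppose that $B$ satisfies {\rm(A2)}. Let $X$ be a finite direct sum of pairwise nonisomorphic simple torsion modules, filtered as in {\rm(A2)}. Suppose that there are $x_0\in B$ and $m$ such that $\deg(yx_0)>\deg y$ whenever $\deg y>m$. Then some element of $B$ has no eigenvector in $X$.
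\end{lemma}

\begin{proof}
The summands are infinite dimensional, since $B$ is simple, and they have endomorphism ring $k$. By the density theorem, some $h\in B$ induces an injection $X_m\to X/X_m$. Take $N$ greater than the amount by which $h$ can raise degrees. For all but finitely many $\mu\in k$, the element $x=x_0^N+\mu h$ also induces an injection $X_m\to X/X_m$. It strictly raises the degree of every element outside $X_m$. Hence it has no eigenvector.
\end{proof}

Let $S$ be a Sklyanin algebra as in (a), with elliptic curve $E$ and translation $\sigma$. It has a central element $g$ of degree $3$, and $S/gS$ is a twisted homogeneous coordinate ring of $E$ \cite{ATV1}. The ring $S[g^{-1}]_0$ is simple \cite[Theorem 7.3]{ATV2}, and its quotient ring is the division algebra in (a).

\begin{lemma}\label{lem:skl}
The algebra $B=S[g^{-1}]_0$ is admissible.
\end{lemma}

\begin{proof}
Filter $B$ by $B_n=S_{3n}g^{-n}$. The associated graded ring is the third Veronese ring of $S/gS$. This is a domain of the form $G=\bigoplus H^0(E,\mathcal L_n)$, twisted by $\tau=\sigma^3$, with $\dim G_n=9n$ for $n\ge1$. So $B$ has quadratic growth, and the filtration degree gives (A1).

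Let $X$ be a finitely generated torsion module. Put $X_n=X_0B_n$, where $X_0$ is a finite dimensional generating subspace. Then $\operatorname{gr}X$ is a finitely generated torsion $G$-module. By the theorem of Artin and Van den Bergh \cite{AV}, it agrees in large degrees with $\bigoplus H^0(E,\mathcal F\otimes\mathcal L_n)$, for a coherent sheaf $\mathcal F$ of finite support. In particular $\dim X_n=O(n)$.

A nonzero homogeneous $h\in G$ acts in degree $n$ through its translate by $\tau^n$. As $\tau$ has no periodic points, the zeros of this translate miss the support of $\mathcal F$ for large $n$. Thus for $0\ne b\in B$ we have $\deg(yb)=\deg y+\deg b$ whenever $\deg y$ is large. This proves (A2), and Lemma \ref{lem:eigen} gives (A3).
\end{proof}

\begin{lemma}\label{lem:torus}
If $q$ is not a root of unity, the quantum torus $B=k_q[u^{\pm1},v^{\pm1}]$ is admissible.
\end{lemma}

\begin{proof}
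The algebra $B$ is a simple domain of quadratic growth, with a basis of monomials indexed by $\mathbb Z^2$. A finitely generated torsion module $X$ is a quotient of a finite direct sum of copies of $M=B/aB$, for some $a\ne0$. After replacing $a$ by a right multiple, we may assume that its Newton polygon $\Pi$ has $0$ in its interior.

For each edge $\epsilon$ of $\Pi$, let $\lambda_\epsilon$ be the linear form equal to $1$ on $\epsilon$. Let $d_\epsilon(b)$ be the maximum of $\lambda_\epsilon$ on the support of $b$. These degree functions give (A1). Filter $B$ by $\deg=\max_\epsilon d_\epsilon$, and give $M$ and $X$ the quotient filtrations. The degrees are nonnegative rational numbers with a common denominator, and can be rescaled to be integers.

We have $\deg(ac)=\deg c+1$ for all $c\neq 0$. So, for $r>1$, $\dim\operatorname{gr}_rM$ is the number of lattice points on the boundary of $r\Pi$ minus the number on the boundary of $(r-1)\Pi$. This is bounded, and therefore $\dim X_r=O(r)$.

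Call $b$ \emph{balanced} if all the $d_\epsilon(b)$ equal one positive integer $d$. Every nonzero $b$ has a balanced right multiple. Indeed, let $m_\epsilon$ be the midpoint of $\epsilon$, and let $\gamma_\epsilon$ maximize $\lambda_\epsilon$ on the support of $b$. For large even $d$, let $b'$ be the sum of the monomials with exponents $dm_\epsilon-\gamma_\epsilon$. Then $d_\epsilon(b')=d-d_\epsilon(b)$ for all $\epsilon$, so $bb'$ is balanced.

We claim that a balanced $b$ maps $\operatorname{gr}_rM$ injectively to $\operatorname{gr}_{r+d}M$ for large $r$. Suppose that $\deg y=r$ and $\deg(yb-ac')<r+d$. Let $y_\epsilon$, $a_\epsilon$ and $b_\epsilon$ be the parts of $y$, $a$ and $b$ on the lines where $\lambda_\epsilon$ equals $r$, $1$ and $d$ respectively. Then $y_\epsilon b_\epsilon\in a_\epsilon B$. Change the monomial generators so that the exponent of $u$ is parallel to $\epsilon$, and write
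$$a_\epsilon=\alpha(u)v^i,\qquad y_\epsilon=\eta(u)v^j,\qquad b_\epsilon=\beta(u)v^l.$$
Then $\alpha(u)$ divides $\eta(u)\beta(q^{\pm j}u)$ in $k[u^{\pm1}]$. If $r$ is large then $|j|$ is large, so $\alpha(u)$ and $\beta(q^{\pm j}u)$ are coprime. Thus $y_\epsilon=a_\epsilon c_\epsilon$ for some $c_\epsilon$. Since Newton segments add, $c_\epsilon$ is supported in $(r-1)\epsilon$.

If $P$ is a vertex of $\epsilon$, the coefficient of $c_\epsilon$ at $(r-1)P$ is determined by those of $y$ at $rP$ and of $a$ at $P$. It is therefore the same for both edges through $P$. So the $c_\epsilon$ are the restrictions of one element $c$ supported on the boundary of $(r-1)\Pi$. Then $\deg(y-ac)<r$, which proves the claim.

As the dimensions are bounded, $b\colon\operatorname{gr}_rM\to\operatorname{gr}_{r+d}M$ is bijective for large $r$. The maps $b\colon\operatorname{gr}_rX\to\operatorname{gr}_{r+d}X$ are then eventually surjective, and hence eventually bijective. So $\deg(yb)=\deg y+d$ for all $y\in X$ of large degree. This gives (A2) for balanced elements, and passing to a balanced right multiple gives it for all nonzero elements. Lemma \ref{lem:eigen} gives (A3).
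\end{proof}

In case (c) we may shrink the curve so that it carries a nowhere vanishing vector field.

\begin{lemma}\label{lem:diff}
Let $k$ have characteristic zero and let $C$ be a smooth affine curve with a nowhere vanishing vector field $\partial$. Then $B=k[C][\partial]$ is admissible.
\end{lemma}

\begin{proof}
The algebra $B$ is a simple domain of quadratic growth. Let $\bar C$ be the smooth completion of $C$. At a point $P$ we write $y$ for a local parameter and put $\theta=y\,d/dy$. For $P\notin C$, let $d_P(\sum f_i\theta^i)$ be the greatest of the numbers $-\ord_Pf_i$. This is a degree function, with associated graded ring $k[y^{\pm1}][\theta]$. If an operator has order at most $n$ and all $d_P\le n$, then its leading coefficient with respect to $\partial$ has poles of order $O(n)$. So the order and the $d_P$ give (A1).

We use left modules. Let $X$ be finitely generated and torsion, and let $\mathcal X$ be the direct image on $\bar C$ of the corresponding sheaf. It is a vector bundle outside a finite set $\Sigma\supseteq\bar C\setminus C$. For $P\in\Sigma$, the $y$-torsion $T$ of the stalk $\mathcal X_P$ is a finite direct sum of copies of $\delta_P=k((y))/k[[y]]$, by Kashiwara's theorem \cite[\S1.6]{HTT}.

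Choose a coherent subsheaf $\mathcal N\subseteq\mathcal X$ that equals $\mathcal X$ outside $\Sigma$. For $m\in\mathcal X_P$, let $\nu(m)$ be the least $n\ge0$ with $y^nm\in\mathcal N_P$. Let $\mathcal X_n$ be the subsheaf defined by $\nu\le n$ at every $P\in\Sigma$, and put $X_n=H^0(\mathcal X_n)$. The sheaf $\mathcal X_1/\mathcal X_0$ has finite length, and multiplication by $y^{n-1}$ embeds each stalk of $\mathcal X_n/\mathcal X_{n-1}$ in it. So $\dim X_n=O(n)$. By the Leibniz rule, each $b\in B$ raises $\nu$ by a bounded amount.

To complete (A2), we fix $b\ne0$ and $P\in\Sigma$, and bound $\nu(m)-\nu(bm)$ from above. A nonzero operator $w\in k((y))[\theta]$ has the form
$$w=y^l\big(w_0(\theta)+yw_1(\theta)+\cdots\big),\qquad w_0\ne0.$$
So $\ord(wf)=\ord f+l$ unless $\ord f$ is one of the finitely many integer roots of $w_0$. Taking $w=b$ gives the required bound for $m\in T$.

A basis of the image of $\mathcal N_P$ embeds $\mathcal X_P/T$ in some $k((y))^r$. There $b$ acts as a matrix of operators with nonzero scalar leading coefficient. This matrix is invertible over the quotient ring of $k((y))[\theta]$, so one of its left multiples is a nonzero scalar operator $w$. Hence there is $c$ such that $\nu(bm)\le n$ implies $y^{n+c}m\in\mathcal N_P+T$. As $T$ is divisible, we can then write $m=m_0+m_1$ with $m_0\in T$ and $\nu(m_1)\le n+c$. Now $\nu(bm_0)\le n+c'$ for a constant $c'$, and the bound on $T$ finishes the proof of (A2).

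For (A3), choose $\Sigma$ as above for the direct sum of the given simple modules. Take distinct points $P,P'\in C\setminus\Sigma$. Choose $h,f\in k[C]$ such that $h$ vanishes at $P$ and $P'$ but nowhere on $\Sigma\cap C$, and $f(P)\ne f(P')$. Put $z=h^2\partial+f$.

Each of the simple modules is either some $\delta_{P''}$ with $P''\in\Sigma\cap C$, or is torsion-free over $k[C]$. In the first case $z$ raises pole orders, so it has no eigenvector. In the second, suppose that $zm=\lambda m$ with $m\ne0$. Then $(\lambda-f)m=h^2\partial m$ vanishes to higher order than $m$ at both $P$ and $P'$. This gives $f(P)=\lambda=f(P')$, a contradiction.
\end{proof}

We use two more known facts.

The first is a theorem of Bell \cite[Theorem 1.4]{Be2}. If $D$ is the quotient ring of a finitely generated domain of GK dimension less than $3$ over $k$, then $D$ is finite dimensional as a left vector space over each noncommutative division subalgebra. Passing to opposite rings gives the same conclusion on the right. This applies to every standard division algebra; in case (d), use a twisted homogeneous coordinate ring of $E$.

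The second is that, in case (d), $D'=k(E)(t;\sigma)$ has an involution $\gamma$, given by inversion on $E$ and $t\mapsto t^{-1}$, whose fixed ring $D$ is of type (a); see \cite{Ar,VdB}. Then $D'$ has dimension $2$ over $D$, and
\begin{equation}\label{eq:galois}
M_2(D)\cong\End(D'_D)=D'+D'\gamma=D'+\gamma D'
\end{equation}
is finite dimensional over $D'$ on each side.

\vskip 2mm
{\em Proof of Theorem \ref{thm:main}.}
A domain that is not Ore contains a free algebra on two generators \cite[Proposition 4.13]{KL}, and so has exponential growth. A finitely generated commutative algebra grows like an integer power of $n$. We may therefore assume that $A$ is Ore and noncommutative. By Bell's theorem, the given division algebra is finite dimensional over $Q(A)$ on each side.

In cases (a), (b) and (c), $A$ is thus a large subalgebra of $Q(B)$, with $B$ as in Lemma \ref{lem:skl}, \ref{lem:torus} or \ref{lem:diff}. In case (d), \eqref{eq:galois} makes $A$ a large subalgebra of $M_2(Q(B))$, with $B$ as in Lemma \ref{lem:skl}. Proposition \ref{prop:main} gives the first assertion. For the last one, recall that Bergman's argument \cite[Theorem 2.5]{KL} gives a quadratic lower bound whenever the growth is more than linear. \qed

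\vskip 2mm
{\em Proof of Corollary \ref{cor:main}.}
Let $Q=Q(A)$, and let $F$ be a noncommutative division subalgebra of both $Q$ and a standard division algebra $D$. By Bell's theorem, $Q$ and $D$ are finite dimensional over $F$ on each side. Left multiplication embeds $Q$ in
$$M_e(F)\cong\End(Q_F)\cong Q\otimes_FQ^*,\qquad Q^*=\Hom(Q_F,F_F).$$

We now use results of Lauritzen and Thomsen \cite[\S\S5, 7, 8]{LT}. They show that $D$ is twisted Calabi--Yau. They also show that, over a division subalgebra of finite index in a twisted Calabi--Yau division algebra, the duals of a bimodule that is finite dimensional on both sides are again finite dimensional on both sides.

Hence $Q^*$ is finite dimensional over $F$ on each side. So $M_e(F)$, and with it $M_e(D)$, is finite dimensional over $Q$ on each side. Proposition \ref{prop:main}, combined with \eqref{eq:galois} in case (d), shows that $A$ has at most quadratic growth.

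A finitely generated domain of GK dimension at most $1$ over $k$ is commutative, by \cite{SW} and Tsen's theorem. So the growth of $A$ is quadratic, by Bergman's lower bound. The last statement follows from \cite{Be1}. \qed

\section{Concluding remarks}

Both ends of the gap are attained. Let $k$ have characteristic zero and let $B=k[y][\partial]$ be the Weyl algebra, which has quadratic growth. Put $h=y\partial$. The algebra generated by $B$ and $h^{-1}$ is
$$k\big[h,(h+i)^{-1}: i\in\mathbb Z\big][y^{\pm1}].$$
The elements $y^ih^{-l}y^j$ with $1\le i,j,l\le n$ are linearly independent, and partial fractions give an upper bound of order $n^3$. So this algebra has exactly cubic growth.

Simplicity alone gives no gap. Nekrashevych \cite{Ne} constructed finitely generated simple algebras of every GK dimension at least $2$.

Two steps separate our results from the full conjecture. The explicit form of $B$ was used only to check admissibility, which suggests the first question.

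\begin{quest}
Is every finitely generated simple domain of quadratic growth admissible?
\end{quest}

Our method also needs an algebra of quadratic growth against which poles can be measured. We do not know how to produce one from a growth bound alone.

\begin{quest}
Let $A$ be a finitely generated domain with $2\le\operatorname{GKdim}A<3$. Must $Q(A)$ contain a finitely generated subalgebra of quadratic growth?
\end{quest}

\end{document}
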